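\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\fix}{fix}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
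\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perturbations of a generic group action]{On amenability and
  perturbations of probability algebras with a generic group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the theory of a probability algebra with a generic
  action of a countably infinite group $\Gamma$ is $\aleph_0$-stable up
  to perturbation if and only if $\Gamma$ is amenable.
  In that case it has prime models up to perturbation over every set,
  which for $\Gamma=\bZ$ answers a question of Ben Yaacov and Berenstein.
  Otherwise it is not even superstable up to perturbation, and there are
  continuum many separable generic actions up to approximate isomorphism,
  which for $\Gamma=\bF_2$ answers a question of Berenstein, Henson and
  Ibarluc\'ia.
  The same dichotomy holds for the theories of Bernoulli shifts.
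\end{abstract}

\maketitle

\section*{Introduction}

Ben Yaacov and Berenstein \cite{BB} proved that $APr_A$, the theory of
probability algebras with a generic automorphism \cite{BH}, is not
superstable, and yet is $\aleph_0$-stable once arbitrarily small
perturbations of the automorphism are allowed.
Their starting point was the theorem of Chatzidakis and Pillay \cite{CP}
that in classical logic a generic automorphism of a superstable structure
has a supersimple theory.
In the case of $APr_A$ that theorem fails, and perturbations more than
repair it.
They obtained the same positive result for Hilbert spaces, where they also
constructed prime models up to perturbation, and asked whether $APr_A$ has
such prime models.

For Hilbert spaces, as remarked in \cite{BB}, $\aleph_0$-stability up to
perturbation persists when the automorphism is replaced with a generic
action of any finitely generated group.
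One is led to ask what happens for probability algebras.
Here \emph{generic} means existentially closed.
The generic actions of an infinite amenable group are the free ones, by
work of Berenstein and Henson which Giraud \cite{Gir} extended to
hyperfinite actions, and their theory is stable.
Its separable models are all approximately isomorphic \cite{OW,Ele,Gir}.
Berenstein, Henson and Ibarluc\'ia \cite{BHI} showed that the generic
actions of a free group also form a stable elementary class, and asked
whether all separable generic actions of $\bF_2$ are approximately
isomorphic.
Goldbring, Seward and Tucker-Drob \cite{GST} extended the existence of a
model companion to approximately treeable groups.

Our aim is to determine the behaviour of generic actions up to perturbation
for every countably infinite group $\Gamma$, whether or not a model
companion exists.
We show that there are just two cases.
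If $\Gamma$ is amenable then, up to perturbation, the theory of a generic
action is $\lambda$-stable for every infinite $\lambda$ and has prime models
over all sets.
If $\Gamma$ is not amenable then, even up to perturbation, it is not small,
it has $2^{\aleph_0}$ separable models, and it is not $\lambda$-stable for
any $\lambda<\lambda^{\aleph_0}$.
Thus the question of \cite{BB} has a positive answer and that of \cite{BHI}
a negative one.

In Section~\ref{sec:actions} we set up perturbations of group actions.
We use continuous logic as presented in \cite{BBHU}.

In Section~\ref{sec:amenable} we treat amenable groups.
Stability comes from copying an isomorphism along Rokhlin towers, as in
\cite{BB,Gir}.
Prime models require more, since the parameters need be neither separable
nor acted upon freely.

In Section~\ref{sec:nonamenable} we treat non amenable groups, by encoding
an infinite sequence of events in a finite tuple so that every term of the
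sequence can still be recognised after a perturbation of fixed size.
One encoding applies to generic actions, which are maximal for weak
containment.
A different one applies to Bernoulli shifts, which are minimal among free
actions and whose theories are another natural generalisation of $APr_A$.
The results are collected in Theorem~\ref{thm:main}.

\section{Probability algebras with a group action}
\label{sec:actions}

Throughout, $\Gamma$ is a countably infinite group and $\lambda$ an infinite
cardinal.
A \emph{$\Gamma$-algebra} is a probability algebra with an action of
$\Gamma$ by automorphisms, each named by a function symbol.
The distance is $d(a,b)=\mu(a\triangle b)$, and tuples carry the maximum
distance.
A substructure is a complete invariant subalgebra.
The free amalgam $\sA\otimes\sB$ carries the diagonal action.

A $\Gamma$-algebra $\sA$ is induced by a measure preserving action on its
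Stone space $\widetilde\sA$ (see \cite[321J]{Fre}).
A separable substructure corresponds to an equivariant measure preserving
map from $\widetilde\sA$ to a standard Borel $\Gamma$-space, for example the
Stone space of a countable dense invariant subalgebra.
We may therefore speak of points and of random variables.
Assertions about them are meant almost everywhere.

We call $\sA$ \emph{free} if for all $g\neq1$ and $a\neq0$ there is
$0\neq b\leq a$ with $b\wedge gb=0$.
On a standard space this means that stabilisers are trivial.
Freeness is an elementary property (see \cite[Section~2.1]{GST}).
It passes to extensions and implies that there are no atoms.

\begin{dfn}
  A $\Gamma$-algebra is \emph{locally universal} if every $\Gamma$-algebra
  embeds in a model of its theory.
  It is \emph{locally Bernoulli} if it is free and embeds in a model of the
  theory of the Bernoulli shift on $[0,1]^\Gamma$.
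\end{dfn}

A generic $\sA$ is locally universal, since it is existentially closed in
$\sA\otimes\sB$ for every $\sB$.
All non trivial Bernoulli shifts are locally Bernoulli.
In terms of weak containment, the two classes consist of the greatest
actions and, by \cite{AW}, of the least free ones.

\begin{dfn}
  Let $S\subseteq\Gamma$ be finite and $\eps>0$.
  An \emph{$(S,\eps)$-perturbation} between $\Gamma$-algebras is an
  isomorphism of probability algebras $u\colon\sB\to\sC$ such that
  \[
    d\bigl(u(gb),gu(b)\bigr)\leq\eps
    \qquad\text{for all } g\in S,\ b\in\sB .
  \]
  Assume that $\sB$ and $\sC$ both contain a set $A$.
  We write $\sB\approx_A\sC$ if for every $(S,\eps)$ there is such a $u$
  fixing $A$ pointwise.
  When $A$ is empty we omit it and call the algebras \emph{approximately
    isomorphic}.

  Finite tuples $b$ in $\sB$ and $c$ in $\sC$ are \emph{$(S,\eps)$-close
    over $A$} if $d(u(b),c)\leq\eps$ for some $(S,\eps)$-perturbation
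  $u\colon\sB\to\sC$ fixing $A$ pointwise.
\end{dfn}

Inverses of $(S,\eps)$-perturbations are $(S,\eps)$-perturbations, and
errors add under composition.
If $\Gamma$ is finitely generated it suffices to consider one generating set
$S$, so for $\Gamma=\bZ$ we recover the perturbations of \cite{BB}.

Let $T$ be a complete theory of $\Gamma$-algebras and $A$ a subset of a
model.
Two types in $\tS_n(A)$ are \emph{$(S,\eps)$-close} if they have
realisations, in two models, which are $(S,\eps)$-close over $A$.
An ultrapower of an $(S,\eps)$-perturbation is again one, so the two models
may be taken $\aleph_1$-saturated.
A family of types is \emph{$(S,\eps)$-separated} if no two of its members
are $(S,\eps)$-close.

\begin{dfn}
  We say that, \emph{up to perturbation}, the theory $T$ is
  \begin{enumerate}
  \item \emph{$\lambda$-stable} if for all $|A|\leq\lambda$, $n$ and
    $(S,\eps)$, every $(S,\eps)$-separated family in $\tS_n(A)$ has at most
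    $\lambda$ members;
  \item \emph{superstable} if this holds for all large enough $\lambda$;
  \item \emph{small} if for all $n$ and $(S,\eps)$, every
    $(S,\eps)$-separated family in $\tS_n(\emptyset)$ is countable;
  \item \emph{$\aleph_0$-categorical} if any two separable models are
    approximately isomorphic.
  \end{enumerate}
  A model $\sP\supseteq A$ is \emph{prime over $A$ up to perturbation} if
  for every model $\sB\supseteq A$ and every $(S,\eps)$ there are an
  $(S,\eps)$-perturbation $\sB\to\sB'$ and an elementary embedding
  $\sP\to\sB'$, both fixing $A$.
\end{dfn}

Applying the Keisler--Shelah theorem to the two models which realise the
middle type, one sees that errors also add for closeness of types.
Closeness thus defines a metrisable uniformity on $\tS_n(A)$, and (i) says
that its density character is at most $\lambda$, as in
\cite[Section~4]{BenTop} and \cite{BB}.

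\begin{lem}
  \label{lem:support}
  Assume that a probability algebra carries two actions $\alpha,\beta$ of
  $\Gamma$, and that the identity is an $(S,\eps)$-perturbation between
  them.
  Then outside a subset of the Stone space of measure at most $2|S|\eps$ we
  have $\alpha_g z=\beta_g z$ for all $g\in S$.
\end{lem}
\begin{proof}
  Let $g\in S$ and $\rho=\alpha_g^{-1}\beta_g$, and let $a$ be maximal such
  that $a\wedge\rho a=0$.
  Then $2\mu(a)\leq\eps$, so $e=\rho^{-1}a\vee a\vee\rho a$ has measure at
  most $2\eps$.
  If $b\wedge e=0$ and $\rho b\neq b$, then $a\vee(b\setminus\rho b)$
  contradicts maximality.
  Hence $\rho$ fixes every event, and therefore every point, outside $e$.
\end{proof}

\begin{lem}
  \label{lem:count}
  For $i<2^{\aleph_0}$ let $b_i$ be an $n$-tuple in a separable
  $\Gamma$-algebra $\sB_i$, no two of these tuples being $(S,\eps)$-close.
  Then the $\sB_i$ fall into $2^{\aleph_0}$ approximate isomorphism classes.
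\end{lem}
\begin{proof}
  Otherwise, for uncountably many $i$ there are $(S,\eps/2)$-perturbations
  $u_i$ from $\sB_i$ to one separable algebra.
  Then $d(u_i(b_i),u_j(b_j))\leq\eps$ for some $i\neq j$, and $u_j^{-1}u_i$
  shows that $b_i$ and $b_j$ are $(S,\eps)$-close.
\end{proof}

\section{Probability algebras with an action of an amenable group}
\label{sec:amenable}

In this section $\Gamma$ is amenable, and $APr_\Gamma$ is the theory of free
$\Gamma$-algebras.
Thus $APr_\bZ$ is $APr_A$.

\begin{fct}[Berenstein and Henson, see {\cite{Gir}}]
  The theory $APr_\Gamma$ is complete and model complete.
\end{fct}

Every $\Gamma$-algebra has a free extension, so the models of $APr_\Gamma$
are the generic $\Gamma$-algebras.
Relatively independent products amalgamate $\Gamma$-algebras, so
$APr_\Gamma$ also eliminates quantifiers.

\begin{fct}[\cite{OW,CFW}]
  \label{fct:OW}
  Let $\Gamma$ act on a standard probability space $X$, preserving the
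  measure, not necessarily freely.
  Off an invariant null set, the orbit relation $R$ is the union of Borel
  equivalence relations $R_0\subseteq R_1\subseteq\cdots$ with finite
  classes, $R_0$ being equality.
\end{fct}

\begin{ntn}
  In this situation $\pi_nx$ is the least point of the $R_n$-class of $x$,
  for a fixed Borel linear order on $X$.
  We write $\sL_\kappa$ for the probability algebra of $\{0,1\}^\kappa$,
  and $\sL=\sL_{\aleph_0}$.
  For $\sA\subseteq\sB$ and $c\in\sB$ we let
  $\sB_{\leq c}=\{b\in\sB\colon b\leq c\}$ and
  $\sA\wedge c=\{a\wedge c\colon a\in\sA\}$.
  We say that $\sB$ is \emph{atomless over} $\sA$ if
  $\sB_{\leq c}\neq\sA\wedge c$ for all $c\neq0$.
\end{ntn}

\begin{fct}[Relative Maharam Theorem, {\cite[\S333]{Fre}}]
  \label{fct:Maharam}
  Let $\sB$ be a probability algebra which is atomless over a complete
  subalgebra $\sA$.
  Then there are a countable partition $(e_j)$ of $1$ in $\sB$ and infinite
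  cardinals $\kappa_j$ such that
  $\sB_{\leq e_j}\cong(\sA\wedge e_j)\otimes\sL_{\kappa_j}$ over
  $\sA\wedge e_j$, as measure algebras.
  If $\sB$ is countably generated over $\sA$ then $\sB\cong\sA\otimes\sL$
  over $\sA$.
\end{fct}

\subsection{Stability}

The next lemma is the usual tower argument.
Giraud \cite{Gir} gives a version which preserves finitely many events,
whereas we need to preserve a whole substructure.

\begin{lem}
  \label{lem:towers}
  Let $\sA\subseteq\sC$ be common substructures of $\sB$ and $\sB'$, with
  $\sC$ free.
  Assume that for every $c\in\sC$ the measure algebras $\sB_{\leq c}$ and
  $\sB'_{\leq c}$ are isomorphic over $\sA\wedge c$.
  Then $\sB\approx_\sA\sB'$.
\end{lem}
\begin{proof}
  Apply Fact~\ref{fct:OW} to the space $X$ of a separable free substructure
  of $\sC$.
  Given $(S,\eps)$, choose $n$ such that $e_s=\{x\colon(x,sx)\notin R_n\}$
  has measure at most $\eps/2$ for all $s\in S$.
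  For finite $F\subseteq\Gamma$ let $c_F\in\sC$ be the set of those $x$ for
  which $\pi_nx=x$ and $\{g\colon(x,gx)\in R_n\}=F$.
  By freeness the events $gc_F$, where $g\in F$, form a partition.
  Choose isomorphisms $u_F\colon\sB_{\leq c_F}\to\sB'_{\leq c_F}$ over
  $\sA\wedge c_F$, and let
  \[
    u(b)=\bigvee_F\bigvee_{g\in F} g\,u_F(g^{-1}b\wedge c_F).
  \]
  This is an isomorphism of probability algebras.
  It fixes $\sA$ pointwise, because $\sA$ is invariant.
  If $b\leq gc_F$ and $g,sg\in F$, then $u(sb)=sg\,u_F(g^{-1}b)=su(b)$.
  Hence $u(sb)=su(b)$ for every $b$ disjoint from $e_s$, and
  $d(u(sb),su(b))\leq2\mu(e_s)\leq\eps$ for arbitrary $b$ and $s\in S$.
\end{proof}

\begin{lem}
  \label{lem:absorb}
  Let $\sB$ be free and atomless over a substructure $\sA$, and let $\sD$
  be a separable atomless $\Gamma$-algebra.
  Then $\sB\approx_\sA\sB\otimes\sD$.
\end{lem}
\begin{proof}
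  For $0\neq c\in\sB$, the algebra $\sB_{\leq c}$ is atomless over
  $\sA\wedge c$.
  As measure algebras, $\sD\cong\sL$ and
  $\sL_\kappa\otimes\sL\cong\sL_\kappa$ for infinite $\kappa$.
  By Fact~\ref{fct:Maharam} we get
  $\sB_{\leq c}\cong\sB_{\leq c}\otimes\sD=(\sB\otimes\sD)_{\leq c}$ over
  $\sA\wedge c$.
  Now apply Lemma~\ref{lem:towers} with $\sC=\sB$.
\end{proof}

In particular $\sB\approx\sB\otimes\sD\approx\sD$ whenever $\sB$ and $\sD$
are separable and free.
This is the known fact that $APr_\Gamma$ is $\aleph_0$-categorical up to
perturbation.

\begin{thm}
  \label{thm:stable}
  For amenable $\Gamma$, the theory $APr_\Gamma$ is $\lambda$-stable up to
  perturbation for every infinite $\lambda$.
\end{thm}
\begin{proof}
  Let $|A|\leq\lambda$, and let $\sC\supseteq A$ be a model of density
  character at most $\lambda$.
  Give $\sL$ the trivial action.
  Every extension of $\sC$ is free, hence elementary.
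  So each $p\in\tS_n(A)$ has a realisation $b_p$ in a model $\sB_p$ which is
  countably generated over $\sC$.
  Replacing $\sB_p$ with $\sB_p\otimes\sL$, we may assume that it is
  atomless over $\sC$.
  By Fact~\ref{fct:Maharam} the probability algebras $\sB_p$ and
  $\sC\otimes\sL$ are isomorphic over $\sC$.
  Lemma~\ref{lem:towers} then provides $(S,\eps/2)$-perturbations
  $u_p\colon\sB_p\to\sC\otimes\sL$ fixing $\sC$.
  If $p$ and $q$ are not $(S,\eps)$-close then
  $d(u_p(b_p),u_q(b_q))>\eps$.
  Since $\sC\otimes\sL$ has density character at most $\lambda$, a separated
  family has at most $\lambda$ members.
\end{proof}

\subsection{Prime models}

Let $\sA$ be any $\Gamma$-algebra.
Choose a separable $\sA_0\preceq\sA$ and represent it on a standard space
$X$.
Let $\Gamma_x$ be the stabiliser of $x\in X$, and let $\fix(g)\in\sA_0$ be
the event $\{x\colon gx=x\}$.
Since $\sA_0$ is an elementary substructure,
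\begin{equation}
  \label{eq:fix}
  ga=a \qquad\text{whenever } a\in\sA \text{ and } a\leq\fix(g).
\end{equation}
This is the only use we make of elementarity.
The prime model depends on whether the stabilisers are finite.

\begin{lem}
  \label{lem:infinite}
  Assume that almost every $\Gamma_x$ is infinite, and let $\sD$ be
  separable and free.
  Then $\sA\otimes\sD$ is prime over $\sA$ up to perturbation.
\end{lem}
\begin{proof}
  Let $\sB\supseteq\sA$ be free.
  We claim that $\sB$ is atomless over $\sA$.
  For $0\neq c\in\sB$ we have
  \[
    \sum_{g\in\Gamma}\mu\bigl(gc\wedge\fix(g)\bigr)
    =\sum_{g\in\Gamma}\mu\bigl(c\wedge\fix(g)\bigr)
    =\int_c|\Gamma_x|\,d\mu=\infty .
  \]
  So there are $g_1\neq g_2$ with
  $g_1c\wedge g_2c\wedge\fix(g_1)\wedge\fix(g_2)\neq0$.
  Applying $g_1^{-1}$ we get $c\wedge gc\wedge\fix(g)\neq0$, where
  $g=g_1^{-1}g_2\neq1$.
  Below this event choose $b\neq0$ with $b\wedge gb=0$.
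  If $b=a\wedge c$ with $a\in\sA$, then we may assume $a\leq\fix(g)$, and
  \eqref{eq:fix} gives $gb=a\wedge gc\geq b$, which is absurd.
  This proves the claim.

  By Lemma~\ref{lem:absorb}, $\sB\approx_\sA\sB\otimes\sD$.
  By model completeness, $\sA\otimes\sD\preceq\sB\otimes\sD$.
\end{proof}

\begin{lem}
  \label{lem:finite}
  Assume that almost every $\Gamma_x$ is finite.
  Then there is a prime model over $\sA$ up to perturbation.
\end{lem}
\begin{proof}
  Apply Fact~\ref{fct:OW} to $X$.
  For $(y,x)\in R$ let $j(y,x)$ be the first $g$, in some enumeration of
  $\Gamma$, such that $gx=y$.
  Let $j_0(x)=1$ and $j_{n+1}(x)=j_n(x)\,j(\pi_nx,\pi_{n+1}x)$, so that
  $j_n(x)\pi_nx=x$.
  The element $\sigma(y,x)=j_n(y)j_n(x)^{-1}$ is the same for all $n$ such
  that $(y,x)\in R_n$.
  We obtain a Borel map $\sigma\colon R\to\Gamma$ with
  \[
    \sigma(y,x)x=y,\qquad \sigma(y',y)\sigma(y,x)=\sigma(y',x).
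  \]

  For $\omega\in\widetilde\sA$ let $x$ denote its image in $X$.
  Let $P=\{(\omega,h)\colon h\in\Gamma_x\}$, with the measure for which $h$
  is uniformly distributed given $\omega$, and put
  \[
    g(\omega,h)=\bigl(g\omega,\ g\,h\,\sigma(x,gx)\bigr).
  \]
  This is an action, by the identities for $\sigma$.
  It maps fibres bijectively to fibres, so it preserves the measure.
  If $gx=x$ then $g$ sends $h$ to $gh$, so the standard factor consisting of
  the pairs $(x,h)$ has trivial stabilisers.
  Thus the algebra $\sP$ of $P$ is a model containing $\sA$.
  We show that it is prime up to perturbation.

  Let $\sB\supseteq\sA$ be free.
  For $z\in\widetilde\sB$ let $\omega$ and $x$ denote its images in
  $\widetilde\sA$ and $X$.
  There is a measurable map $z\mapsto k(z)\in\Gamma_x$ such that
  $k(hz)=hk(z)$ for $h\in\Gamma_x$.
  Indeed, it suffices to define it on the standard space of a separable free
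  substructure containing $\sA_0$.
  There the finite sets $\Gamma_xz$ admit a Borel transversal, and we let
  $k(z)$ be the unique element of $\Gamma_x$ such that $k(z)^{-1}z$ belongs
  to it.

  Fix $n$ and define
  \[
    k_n(z)=\gamma\,k(\gamma^{-1}z)\,\gamma^{-1}\in\Gamma_x,
    \qquad\text{where }\gamma=\sigma(x,\pi_nx).
  \]
  Let $\Phi(z)=(\omega,k_n(z))\in P$.
  Assume that $(x,gx)\in R_n$, and let $\gamma'=\sigma(gx,\pi_nx)$.
  Then $h=\gamma'^{-1}g\gamma$ fixes $\pi_nx$, whence
  \[
    k_n(gz)=\gamma'\,k(h\gamma^{-1}z)\,\gamma'^{-1}
    =g\gamma\,k(\gamma^{-1}z)\,\gamma'^{-1}
    =g\,k_n(z)\,\sigma(x,gx).
  \]
  In other words,
  \begin{equation}
    \label{eq:Phi}
    \Phi(gz)=g\Phi(z)\qquad\text{whenever }(x,gx)\in R_n .
  \end{equation}
  This applies in particular when $gx=x$.
  By \eqref{eq:fix}, if $a\in\sA$ and $a\leq\fix(h)$ then $h$ sends
  $a\wedge\{k_n=1\}$ onto $a\wedge\{k_n=h\}$.
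  So $k_n$ is uniformly distributed on $\Gamma_x$ given $\sA$, and $\Phi$
  preserves the measure.

  The map $\Phi$ is injective on each orbit: if $\Phi(gz)=\Phi(z)$ then
  $gx=x$ and $gk_n(z)=k_n(z)$, so $g=1$.
  Moreover, by \eqref{eq:fix} and \eqref{eq:Phi} it maps $\Gamma_{gx}gz$
  onto the fibre of $P$ over $g\omega$.
  Hence there is a unique point $g*z\in\Gamma z$ such that
  $\Phi(g*z)=g\Phi(z)$.
  By uniqueness, $*$ is an action.
  Each bijection $z\mapsto g*z$ agrees with elements of $\Gamma$ on the
  pieces of a countable measurable partition, so it preserves the measure.

  Let $\sB'$ be the probability algebra $\sB$ with the action $*$.
  Then $\Phi$ induces an embedding $\sP\to\sB'$ over $\sA$.
  It follows that $\sB'$ is free and that the embedding is elementary.
  Finally, $g*z=gz$ whenever $(x,gx)\in R_n$.
  Given $(S,\eps)$, the identity $\sB\to\sB'$ is therefore an
  $(S,\eps)$-perturbation for $n$ large enough.
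\end{proof}

\begin{thm}
  \label{thm:prime}
  For amenable $\Gamma$, the theory $APr_\Gamma$ has a prime model up to
  perturbation over every set of events.
  In particular, so does $APr_A$.
\end{thm}
\begin{proof}
  By quantifier elimination we may replace the set with the $\Gamma$-algebra
  $\sA$ it generates, and consider all free extensions of $\sA$.
  The event $e=\{x\colon|\Gamma_x|=\infty\}\in\sA_0$ is invariant.
  Every extension of $\sA$ is thus the weighted direct sum of its
  restrictions to $e$ and to $e^c$ (omit a restriction to a null event).
  Property \eqref{eq:fix} holds in both restrictions of $\sA$.
  Apply Lemma~\ref{lem:infinite} to the first and Lemma~\ref{lem:finite} to
  the second, and take direct sums of the models, perturbations and
  embeddings obtained.
\end{proof}

\section{Non superstability up to perturbation for non amenable groups}
\label{sec:nonamenable}

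In the next two subsections $\Gamma$ is not amenable.
In each of them we attach to a sequence of events $\eta$ a sequence of
finite valued random variables $y_0,y_1,\ldots$, where $y_k$ is tied to
$y_{k+1}$ and $\eta_k$ by linear equations.
We then compare two such sequences across a perturbation.
The perturbation introduces errors at every level $k$, and the point is that
they do not accumulate.

\subsection{Generic actions}

\begin{fct}[Gaboriau and Lyons {\cite[Theorem~1]{GL}}]
  The Bernoulli shift $X=[0,1]^\Gamma$ carries an essentially free
  measurable action of $\bF_2$, almost every orbit of which is contained in
  a $\Gamma$-orbit.
\end{fct}

Discarding a null set, we assume both actions to be everywhere free.
Let $\Sigma\subseteq\bF_2$ consist of the two generators and their inverses.
Each $s\in\Sigma$ acts as $\theta_sx=\gamma_s(x)x$ for a Borel map
$\gamma_s\colon X\to\Gamma$.
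In any $\Gamma$-algebra containing a copy of the algebra of $X$, the formula
$\theta_sz=\gamma_s(z)z$ defines measure preserving transformations with
$\theta_{s^{-1}}=\theta_s^{-1}$.
Let $K=\bZ/5\bZ$, and fix four distinct elements $t_s\in K$, $s\in\Sigma$.

\begin{dfn}
  Let $\eta=(\eta_k)_{k\in\bN}$ be a sequence of invariant events in $\sB$.
  An \emph{$\eta$-code} in $\sB$ consists of an embedding of the
  $\Gamma$-algebra of $X$ and of $K$-valued random variables $y_k,w_k$
  such that
  \begin{equation}
    \label{eq:code}
    y_k(\theta_sz)=w_k(z)+t_s\,y_{k+1}(z)+t_s^2\,\one_{\eta_k}(z)
    \qquad (k\in\bN,\ s\in\Sigma).
  \end{equation}
\end{dfn}

Thus the data of level $k+1$ at a point are shared among its four neighbours
as in Shamir's scheme \cite{Sha}.
Codes will play a part similar to that of rigid actions in orbit equivalence
theory \cite{Ioa}.
The idea of passing from $\bF_2$ to $\Gamma$ along the Gaboriau--Lyons action
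is due to Epstein \cite{Eps}.

\begin{lem}
  \label{lem:exist}
  Let $\sA$ be a probability algebra with the trivial action, and let
  $H\subseteq\sA^\bN$.
  Then some $\Gamma$-algebra extending $\sA$ contains an $\eta$-code for
  every $\eta\in H$.
  It can be taken separable if $\sA$ is separable and $H$ is countable.
\end{lem}
\begin{proof}
  For $x\in X$ define permutations of $\Gamma$ by
  $\theta^x_sg=\gamma_s(gx)g$.
  They correspond to the $\theta_s$ under the bijection $g\mapsto gx$, so
  they generate a free action of $\bF_2$.
  Let $Q$ be the compact group of all families $(y_k(g),w_k(g))$ in $K^2$,
  indexed by $(k,g)\in\bN\times\Gamma$.
  For $\xi\in\{0,1\}^\bN$ let $C(x,\xi)\subseteq Q$ be the set of solutions
  of
  \begin{equation}
    \label{eq:system}
    y_k(\theta_s^xg)-w_k(g)=t_s\,y_{k+1}(g)+t_s^2\,\xi_k
    \qquad(k\in\bN,\ g\in\Gamma,\ s\in\Sigma).
  \end{equation}

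  We claim that $C(x,\xi)\neq\emptyset$.
  The graph on $\Gamma\times\{0,1\}$ which joins $(g,0)$ to
  $(\theta^x_sg,1)$ for each $g$ and $s$ is a double cover of a forest, and
  hence a forest.
  Once $y_{k+1}$ is given, the equations of level $k$ prescribe the
  differences of a function along the edges of this graph, so they can be
  solved for $w_k$ and $y_k$.
  By downward induction any finite number of levels can be solved, and the
  claim follows by compactness.

  Thus $C(x,\xi)$ is a coset of a closed subgroup.
  Let $m(x,\xi)$ be its Haar probability measure.
  On a finite set of coordinates, $m(x,\xi)$ is the uniform measure on those
  patterns which are consistent with every finite part of
  \eqref{eq:system}.
  It therefore depends on $(x,\xi)$ in a Borel manner.
  Let $\Gamma$ act on $Q$ by $(hy_k)(g)=y_k(gh)$, and likewise for $w_k$.
  Since $(\theta_s^{hx}g)h=\theta_s^x(gh)$, we have $hC(x,\xi)=C(hx,\xi)$,
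  and so $h_*m(x,\xi)=m(hx,\xi)$.

  Now consider $\widetilde\sA\times X\times Q^H$ with the product
  $\sigma$-algebra and the diagonal action.
  Choose $\omega$ and $x$ independently.
  Given these, choose the coordinates in $Q^H$ independently, the one
  indexed by $\eta$ having law
  $m\bigl(x,(\one_{\eta_k}(\omega))_k\bigr)$.
  The resulting measure is invariant.
  The values $y_k(1)$ and $w_k(1)$ of the coordinate $\eta$ form an
  $\eta$-code, since for them \eqref{eq:code} is the case $g=1$ of
  \eqref{eq:system}.
\end{proof}

Fix a finite $S\subseteq\Gamma$ such that, outside a set of measure at most
$1/100$, all four $\gamma_s$ take values in $S$.
The \emph{head} of a code is the tuple consisting of the events
$\{\gamma_s=g\}$, for $s\in\Sigma$ and $g\in S$, and $\{y_0=t\}$, for
$t\in K$.
Let $n$ be its length, and fix $\eps>0$ with $(2|S|+n)\eps\leq1/100$.

\begin{lem}
  \label{lem:decode}
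  Let $\sA$ be a common substructure of $\sB$ and $\sB'$ on which the action
  is trivial.
  Let $\eta\neq\eta'$ in $\sA^\bN$, and let $m$ be least such that
  $\eta_m\neq\eta'_m$.
  If the heads of an $\eta$-code in $\sB$ and of an $\eta'$-code in $\sB'$
  are $(S,\eps)$-close over $\sA$, then $d(\eta_m,\eta'_m)<1/2$.
\end{lem}
\begin{proof}
  Identify the two probability algebras by means of the perturbation, and
  mark with a prime all objects coming from $\sB'$.
  By Lemma~\ref{lem:support} and the choice of $S$ and $\eps$, there is a
  set $E$ of measure at most $1/50$ outside which $y_0=y'_0$, all
  $\gamma_s=\gamma'_s\in S$, and the two actions agree on $S$.
  In particular $\theta_sz=\theta'_sz$ for $z\notin E$.
  Put $f_k=y_k-y'_k$, $v_k=w_k-w'_k$ and $c_k=\one_{\eta_k}-\one_{\eta'_k}$.
  Then
  \begin{equation}
    \label{eq:diff}
    f_k(\theta_sz)=v_k(z)+t_sf_{k+1}(z)+t_s^2c_k(z)\qquad(z\notin E).
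  \end{equation}

  Let $D_0=E$, and let $D_{k+1}$ consist of $D_k$ together with all $z$ such
  that $\theta_sz\in D_k$ for at least three values of $s$.
  We claim that $f_k$ vanishes outside $D_k$ for $k\leq m$.
  This holds for $k=0$.
  Assume that it holds for some $k<m$, and let $z\notin D_{k+1}$.
  As $c_k=0$, equation \eqref{eq:diff} shows that the polynomial
  $v_k(z)+tf_{k+1}(z)$ has at least two roots.
  Hence $f_{k+1}(z)=0$, proving the claim.

  We bound $\mu(D_m)$ by the perimeter argument familiar from bootstrap
  percolation.
  Let $e(U,V)=\sum_{s}\mu(U\cap\theta_s^{-1}V)$.
  This is symmetric in $U$ and $V$, and $e(U,V)+e(U,V^c)=4\mu(U)$.
  For $C=D_{k+1}\setminus D_k$ we have $e(C,D_k)\geq3\mu(C)$, and hence
  $e(C,D_{k+1}^c)\leq\mu(C)$.
  Therefore
  \begin{align*}
    e(D_{k+1},D_{k+1}^c)
    &=e(D_k,D_k^c)-e(D_k,C)+e(C,D_{k+1}^c)\\
    &\leq e(D_k,D_k^c)-2\mu(C).
  \end{align*}
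  Summing over $k<m$ gives $2\mu(D_m\setminus E)\leq e(E,E^c)\leq4\mu(E)$,
  that is, $\mu(D_m)\leq3\mu(E)$.

  Finally, if $z$ lies outside $E\cup\bigcup_s\theta_s^{-1}D_m$, then
  $v_m(z)+tf_{m+1}(z)+t^2c_m(z)$ has four roots, so $c_m(z)=0$.
  Thus $d(\eta_m,\eta'_m)\leq13\mu(E)<1/2$.
\end{proof}

\begin{prp}
  \label{prp:universal}
  Let $\Gamma$ be non amenable and $T$ the theory of a locally universal
  $\Gamma$-algebra.
  There are $n$ and $(S,\eps)$ such that:
  \begin{enumerate}
  \item $\tS_n(\emptyset)$ contains an $(S,\eps)$-separated family of
    $2^{\aleph_0}$ types;
  \item for every $\lambda$ there is a set $I$ of size $\lambda$ such that
    $\tS_n(I)$ contains an $(S,\eps)$-separated family of
    $\lambda^{\aleph_0}$ types.
  \end{enumerate}
\end{prp}
\begin{proof}
  For (i) let $I=\{0,1\}$, so that types over $I$ are types over
  $\emptyset$.
  For (ii) let $I$ consist of $\lambda$ independent events of measure $1/2$.
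  Let $\sA$ be the probability algebra generated by $I$, with the trivial
  action.
  Apply Lemma~\ref{lem:exist} with $H=I^\bN$ and embed the result in a model
  of $T$.
  Let $p_\eta\in\tS_n(I)$ be the type of the head of the $\eta$-code.
  A code is given by countably many events, so in an $\aleph_1$-saturated
  model every realisation of $p_\eta$ is the head of an $\eta$-code.
  Distinct members of $I$ are at distance at least $1/2$.
  By Lemma~\ref{lem:decode} the family $(p_\eta)$ is $(S,\eps)$-separated.
\end{proof}

\begin{cor}
  \label{cor:ec}
  If $\Gamma$ is non amenable, then there are $2^{\aleph_0}$ separable
  existentially closed $\Gamma$-algebras no two of which are approximately
  isomorphic.
\end{cor}
\begin{proof}
  For each $\eta\in\{0,1\}^\bN$, Lemma~\ref{lem:exist} gives a separable
  $\Gamma$-algebra containing an $\eta$-code.
  Extend it to a separable existentially closed one, and apply
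  Lemmas~\ref{lem:decode} and~\ref{lem:count}.
\end{proof}

\subsection{Bernoulli shifts}

We can no longer count on the existence of solutions to \eqref{eq:code}.
Instead we construct a linear map which halves the number of coordinates and
yet, in a Bernoulli shift, expands small distances and is injective modulo
constants.

\begin{fct}[\cite{Kes}; see also \cite{KT}]
  \label{fct:Kesten}
  There are $r\geq1$ and $h_1,\ldots,h_{4r}\in\Gamma$ such that, on every
  Bernoulli shift, the operator $(MF)(z)=\frac1{4r}\sum_iF(h_iz)$ has norm
  at most $1/4$ on the functions of mean zero in $L^2$.
\end{fct}

Indeed, by Kesten's criterion the average over some finite subset of $\Gamma$
has norm less than $1$ on $\ell^2(\Gamma)$.
Take a power of it and list each term four times.
The representation on functions of mean zero is contained in a multiple of
the regular one.

Let now $K$ be a finite field with distinct non zero elements
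$t_1,\ldots,t_{4r}$, and let $V=K^r$.
Identify $V^2$ with the space of polynomials over $K$ of degree less than
$2r$.
For a $V^2$-valued random variable $f$, let $f^i(z)\in K$ be the value of the
polynomial $f(h_iz)$ at $t_i$, and define
\[
  (\varphi f)(z)=\Bigl(\sum_{i=1}^{4r}t_i^{\,j}f^i(z)\Bigr)_{0\leq j<r}\in V.
\]
The map $\varphi$ is linear and makes sense in every $\Gamma$-algebra.
For any finite valued random variable $f$ let
\[
  \|f\|=(\mu\times\mu)\{(z,z')\colon f(z)\neq f(z')\}
  =1-\sum_c\mu(f=c)^2 .
\]
Changing $f$ on a set $E$ changes $\|f\|$ by at most $2\mu(E)$.

The first half of the next proof is the argument for expander codes
\cite{SS}.
The second half is a resampling argument of the kind used by Gamarnik and
Sudan \cite{GS}.

\begin{lem}
  \label{lem:expand}
  In every model of the theory of a locally Bernoulli $\Gamma$-algebra, all
  $V^2$-valued $f$ satisfy
  \[
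    \|\varphi f\|\geq2\min\bigl(\|f\|,1/32\bigr).
  \]
\end{lem}
\begin{proof}
  The assertion is a universal condition on partitions indexed by $V^2$, so
  it is enough to prove it for $X=[0,1]^\Gamma$.
  We first show that on any Bernoulli shift
  \begin{equation}
    \label{eq:small}
    \mu(f\neq0)\leq1/32
    \quad\Longrightarrow\quad
    \mu(\varphi f\neq0)\geq2\mu(f\neq0).
  \end{equation}
  Let $E=\{f\neq0\}$, and let $N(z)$ be the proportion of indices $i$ for
  which $f^i(z)\neq0$.
  A non zero member of $V^2$ vanishes at fewer than half of the $t_i$, so
  $\int N\geq\mu(E)/2$.
  Also $0\leq N\leq M\one_E$, so by Fact~\ref{fct:Kesten}
  \[
    \int N^2\leq\mu(E)^2+\tfrac1{16}\mu(E)\leq\tfrac3{32}\mu(E).
  \]
  Any $r$ of the vectors $(t_i^j)_{j<r}$ are linearly independent, so
  $\varphi f\neq0$ wherever $0<N\leq1/4$.
  The function $16(N-4N^2)$ is at most $1$ there, and at most $0$ elsewhere.
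  Hence
  \[
    \mu(\varphi f\neq0)\geq16\int(N-4N^2)
    \geq16\bigl(\tfrac12-\tfrac38\bigr)\mu(E)=2\mu(E).
  \]

  Now let $f\colon X\to V^2$ be arbitrary.
  The space $X^3$ of triples $(x,x',x'')$ is again a Bernoulli shift.
  For $\tau\in[0,1]$ let $x^\tau(g)=x'(g)$ if $x''(g)<\tau$, and
  $x^\tau(g)=x(g)$ otherwise.
  This defines an equivariant measure preserving map $X^3\to X$.
  Let $f_\tau=f(x)-f(x^\tau)$.
  Approximating $f$ by functions of finitely many coordinates, we see that
  $\mu(f_\tau\neq0)$ is continuous in $\tau$.
  It equals $0$ at $\tau=0$ and $\|f\|$ at $\tau=1$.
  Choose $\tau$ at which it equals $\min(\|f\|,1/32)$.

  Let $F=\varphi f$, so that $\varphi f_\tau=F(x)-F(x^\tau)$.
  Conditionally on $x''$ and on those $x(g)$ for which $x''(g)\geq\tau$, the
  points $x$ and $x^\tau$ are independent and have the same law.
  By Jensen's inequality, $F(x)=F(x^\tau)$ with probability at least
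  $\sum_c\mu(F=c)^2$.
  Thus $\mu(\varphi f_\tau\neq0)\leq\|\varphi f\|$, and it remains to apply
  \eqref{eq:small} to $f_\tau$.
\end{proof}

We now iterate $\varphi$ in the manner of the Merkle--Damg{\aa}rd
construction of hash functions \cite{Dam}.

\begin{prp}
  \label{prp:Bernoulli}
  The conclusion of Proposition~\ref{prp:universal} also holds when $\Gamma$
  is non amenable and $T$ is the theory of a locally Bernoulli
  $\Gamma$-algebra.
\end{prp}
\begin{proof}
  Let $S=\{h_1,\ldots,h_{4r}\}$ and $n=|V|$, and choose $\eps>0$ with
  $(2|S|+n)\eps\leq1/100$.
  Fix $0\neq v\in V$.
  For a sequence $\eta$ of events in a model of $T$, not necessarily
  invariant, consider the equations
  \begin{equation}
    \label{eq:hash}
    y_k=\varphi\bigl(y_{k+1},\one_{\eta_k}v\bigr)\qquad(k\in\bN)
  \end{equation}
  in $V$-valued random variables.
  The first $m$ of them are solved by putting $y_m=0$ and working downwards.
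  By compactness they are all solved in an elementary extension.
  We regard $y_0$ as an $n$-tuple of events.

  Consider solutions $(y_k)$ for $\eta$ and $(y'_k)$ for $\eta'$, in two
  models of $T$, and an $(S,\eps)$-perturbation $u$ between these with
  $d(u(y_0),y'_0)\leq\eps$.
  We claim that $d(u(\eta_k),\eta'_k)\neq1/2$ for all $k$.
  Identify the two probability algebras by means of $u$, and compute
  $\varphi$ with the first action.
  Put $f_k=y_k-y'_k$ and $c_k=(\one_{\eta_k}-\one_{\eta'_k})v$.
  By Lemma~\ref{lem:support}, outside a set of measure at most $1/100$ we
  have $f_0=0$ and $f_k=\varphi(f_{k+1},c_k)$ for all $k$.
  So $\|f_0\|\leq1/50$.
  If $\|f_k\|\leq1/50$ then $\|\varphi(f_{k+1},c_k)\|\leq2/50$.
  As $1/50<1/32$, Lemma~\ref{lem:expand} gives
  $\|(f_{k+1},c_k)\|\leq1/50$, and the same bound follows for $\|f_{k+1}\|$
  and $\|c_k\|$.
  By induction $\|c_k\|\leq1/50$ for all $k$.
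  On the other hand $\mu(c_k=0)=1/2$ would imply $\|c_k\|\geq1/2$.
  The claim is proved.

  For (ii), since models of $T$ are atomless, one of them contains a set $I$
  of $\lambda$ independent events of measure $1/2$.
  For $\eta\in I^\bN$ let $p_\eta$ be the type over $I$ of the first term of
  a solution of \eqref{eq:hash}.
  In an $\aleph_1$-saturated model every realisation of $p_\eta$ extends to
  such a solution.
  By the claim, the family $(p_\eta)$ is $(S,\eps)$-separated.

  For (i), fix $a$ of measure $1/2$.
  For $\eta\in\{0,a\}^\bN$ let $p_\eta$ be the type over $\emptyset$ of the
  first term of a solution.
  In an $\aleph_1$-saturated model every realisation of $p_\eta$ extends to
  a solution for some sequence $\zeta$ with $\mu(\zeta_k)=\mu(\eta_k)$ for
  all $k$.
  Every event of measure $1/2$ is at distance $1/2$ from $0$, so the claim
  applies again.
\end{proof}

\subsection{The dichotomy}

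Putting everything together:

\begin{thm}
  \label{thm:main}
  Let $\Gamma$ be a countably infinite group.
  Let $T$ be the theory of a generic $\Gamma$-algebra or of a non trivial
  Bernoulli shift, or more generally of any locally universal or locally
  Bernoulli $\Gamma$-algebra.
  Then the following are equivalent.
  \begin{enumerate}
  \item $\Gamma$ is amenable.
  \item $T$ is $\aleph_0$-stable up to perturbation.
  \item $T$ is superstable up to perturbation.
  \item $T$ is $\lambda$-stable up to perturbation for some
    $\lambda<\lambda^{\aleph_0}$.
  \item $T$ is small up to perturbation.
  \item $T$ is $\aleph_0$-categorical up to perturbation.
  \item $T$ has fewer than $2^{\aleph_0}$ separable models up to approximate
    isomorphism.
  \end{enumerate}
  When they hold, $T$ has prime models up to perturbation over every set of
  events.
\end{thm}
\begin{proof}
  In either case $T$ has a free model.
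  So if $\Gamma$ is amenable then $T=APr_\Gamma$, and all the assertions
  follow from Theorem~\ref{thm:stable}, Lemma~\ref{lem:absorb} and
  Theorem~\ref{thm:prime}.
  Assume that $\Gamma$ is not amenable.
  By Propositions~\ref{prp:universal} and~\ref{prp:Bernoulli}, (iv) and (v)
  fail.
  So do (ii) and (iii), because $\lambda<\lambda^{\aleph_0}$ for every
  $\lambda$ of countable cofinality.
  Finally, realise each of the $2^{\aleph_0}$ separated types over
  $\emptyset$ in a separable model.
  By Lemma~\ref{lem:count}, (vii) and (vi) fail.
\end{proof}

For $k\geq2$ the theory of probability algebras with $k$ generic
automorphisms is stable \cite{BHI}.
It is therefore $\lambda$-stable up to perturbation exactly when
$\lambda^{\aleph_0}=\lambda$, and perturbations do not change its stability
spectrum at all.

\begin{rmk}
  Ben Yaacov \cite[Section~4]{BenPert} asks whether the theorem of
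  Chatzidakis and Pillay holds in continuous logic up to perturbation of the
  automorphism.
  We have just seen that the analogue for two automorphisms fails for
  probability algebras.
  For one automorphism it fails, for a simpler reason, for the
  $\aleph_0$-stable theory of atomless $L^p$ lattices, $1\leq p<\infty$.
  Here the model companion exists and is stable \cite{Sci}.
  A non trivial automorphism of such a lattice sends some unit vector to a
  disjoint one, so a perturbation of operator norm size less than $1$ is an
  isomorphism.
  The components of a fixed positive unit vector form a probability algebra
  with an automorphism.
  Hence the $\lambda^{\aleph_0}$ types at mutual distance at least $1/6$
  constructed in \cite[Section~3]{BB} give uniformly separated types of
  indicator functions, and the model companion is not superstable up to
  perturbation.
\end{rmk}

Two questions remain.
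We do not know whether a free action of a non amenable group which is neither
locally universal nor locally Bernoulli can have a theory which is
$\aleph_0$-stable up to perturbation.
Nor do we know whether the last assertion of Theorem~\ref{thm:main} implies
amenability.

\begin{thebibliography}{BBHU08}

\bibitem[AW13]{AW}
M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any
  free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem[Ben08a]{BenPert}
I.~Ben Yaacov, \emph{On perturbations of continuous structures},
J. Math. Log. \textbf{8} (2008), 225--249.

\bibitem[Ben08b]{BenTop}
I.~Ben Yaacov, \emph{Topometric spaces and perturbations of metric
  structures}, Log. Anal. \textbf{1} (2008), 235--272.

\bibitem[BB08]{BB}
I.~Ben Yaacov and A.~Berenstein, \emph{On perturbations of Hilbert spaces and
  probability algebras with a generic automorphism}, arXiv:0810.4086.

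\bibitem[BBHU08]{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov, \emph{Model
  theory for metric structures}, London Math. Soc. Lecture Note Ser.,
vol.~350, Cambridge University Press, 2008, pp.~315--427.

\bibitem[BH04]{BH}
A.~Berenstein and C.~W. Henson, \emph{Model theory of probability spaces with
  an automorphism}, arXiv:math/0405360.

\bibitem[BHI22]{BHI}
A.~Berenstein, C.~W. Henson and T.~Ibarluc\'ia, \emph{Existentially closed
  measure-preserving actions of free groups}, arXiv:2203.10178.

\bibitem[CP98]{CP}
Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories},
Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem[CFW81]{CFW}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is
  generated by a single transformation}, Ergodic Theory Dynam. Systems
\textbf{1} (1981), 431--450.

\bibitem[Dam90]{Dam}
I.~Damg{\aa}rd, \emph{A design principle for hash functions}, CRYPTO '89,
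Lecture Notes in Comput. Sci., vol.~435, Springer, 1990, pp.~416--427.

\bibitem[Ele12]{Ele}
G.~Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. \textbf{263}
(2012), 2593--2614.

\bibitem[Eps07]{Eps}
I.~Epstein, \emph{Orbit inequivalent actions of non-amenable groups},
arXiv:0707.4215.

\bibitem[Fre04]{Fre}
D.~H. Fremlin, \emph{Measure theory, Volume 3: Measure algebras},
Torres Fremlin, 2004.

\bibitem[GL09]{GL}
D.~Gaboriau and R.~Lyons, \emph{A measurable-group-theoretic solution to von
  Neumann's problem}, Invent. Math. \textbf{177} (2009), 533--540.

\bibitem[GS17]{GS}
D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random
  graphs}, Ann. Probab. \textbf{45} (2017), 2353--2376.

\bibitem[Gir19]{Gir}
A.~Giraud, \emph{Hyperfinite measure-preserving actions of countable groups
  and their model theory}, arXiv:1910.07985.

\bibitem[GST25]{GST}
I.~Goldbring, B.~Seward and R.~Tucker-Drob, \emph{Existentially closed
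  measure-preserving actions of approximately treeable groups},
arXiv:2507.03195.

\bibitem[Ioa11]{Ioa}
A.~Ioana, \emph{Orbit inequivalent actions for groups containing a copy of
  $\mathbb{F}_2$}, Invent. Math. \textbf{185} (2011), 55--73.

\bibitem[KT08]{KT}
A.~S. Kechris and T.~Tsankov, \emph{Amenable actions and almost invariant
  sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 687--697.

\bibitem[Kes59]{Kes}
H.~Kesten, \emph{Full Banach mean values on countable groups},
Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[OW80]{OW}
D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions.
  I: The Rohlin lemma}, Bull. Amer. Math. Soc. \textbf{2} (1980), 161--164.

\bibitem[Sci]{Sci}
A.~M. Scielzo, \emph{Banach $L^p$ lattices with an automorphism}, preprint.

\bibitem[Sha79]{Sha}
A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979),
612--613.

\bibitem[SS96]{SS}
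M.~Sipser and D.~A. Spielman, \emph{Expander codes},
IEEE Trans. Inform. Theory \textbf{42} (1996), 1710--1722.

\end{thebibliography}

\end{document}
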